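\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{The annihilation strong phase of charmless $B$ and $B_s$ decays in perturbative QCD approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strong phase of the factorizable penguin annihilation diagrams, on which the direct CP asymmetries of charmless $B$ and $B_s\to PP$, $PV$ and $VV$ decays largely rest in the perturbative QCD approach. We solve the $k_T$ factorization formula in the heavy quark limit. With the usual real Sudakov factor and threshold factor, the phase is $-\sqrt{2\alpha_s}$, independently of the channel and of the distribution amplitudes. We prove that this phase is incompatible with analyticity. We then give an analytic version of the formula, in which the phase of the Sudakov factor cancels this term and leaves $+\beta_0\alpha_s/8$. The cancellation also holds without the threshold factor. For the leading logarithmic endpoint integral, the sign is reversed at any meson mass. The factorizable prediction for the He-Gronau-Lipkin ratio is nearly unaffected.
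\end{abstract}

\maketitle

\section{Introduction}

Direct CP asymmetries in charmless $B$ and $B_s$ decays test the CKM mechanism only as far as the strong phases are understood. The three standard approaches disagree on the phase from weak annihilation. In QCD factorization \cite{qcdf} the amplitude is endpoint divergent, and recent analyses still fit it to data \cite{fit}. In soft-collinear effective theory it was found to be almost real \cite{alrs}. In the perturbative QCD (pQCD) approach \cite{pqcd} the quark transverse momenta are kept, internal lines go on shell, and a large imaginary part appears. This is the main source of direct CP violation in the pQCD predictions for $B_s\to PP$, $PV$ and $VV$ decays \cite{ali,lu}.

The reliability of this phase has been debated. Ref.~\cite{mahajan} argued that the integrals are real, while Ref.~\cite{clm} traced the disagreement to the expansion of small scales in the propagators. The most accurate pQCD treatments add one-loop timelike hard kernels \cite{huli,cxz}, and Ref.~\cite{huli} suggested that the phase may be stable under radiative corrections. To our knowledge, the Sudakov factor is taken to be real in all applications to $B$ decays.

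It is known that a timelike Sudakov factor has a phase \cite{ms}. The closest work to ours is that of Gousset and Pire \cite{gp} on the leading twist electromagnetic form factor. They wrote this phase down and estimated its effect on the modulus. They kept the real factor, since the leading asymptotic behavior is unchanged. In collinear factorization, timelike phases come from the running coupling and the evolution logarithms \cite{brs}.

A CP asymmetry is proportional to the imaginary part of the amplitude. We show that for this quantity the omitted Sudakov phase is as large as the term that is kept, and that the two cancel in the heavy quark limit. We give a formula containing both and calculate the remainder. The longer proofs are in the appendices.

\section{Results and Discussion}

A factorizable penguin annihilation amplitude is the product of a Wilson coefficient, the $B$ decay constant and a two-meson form factor $F(Q^2)$ of the scalar or pseudoscalar density. Here $Q^2>0$ is spacelike. A meson of mass $M$ probes $Q=-iM$, that is $Q^2=-M^2-i0$. Up to a real constant, $G\equiv Q^2F=\alpha_s(M)X$, where $X$ is a finite sum of terms \cite{ali}
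\begin{align}
X={}&Q^4\int_0^1\!dx\,dy\;u(x)\,y\,v(y)\int_0^{1/\Lambda}\!b\,db\,b'db'\;w(x,b)\,w(y,b')\nonumber\\
&\times K_0(\sqrt{xy}\,Qb)\,K_0(\sqrt y\,Qb_>)\,I_0(\sqrt y\,Qb_<).\label{X}
\end{align}
The Bessel functions are the gluon and quark propagators, and $b_>$ ($b_<$) is the larger (smaller) of $b$ and $b'$. With $\bar x=1-x$, the Sudakov factor \cite{ls} is
\begin{equation}
w(x,b)=e^{-s(xM,b)-s(\bar xM,b)},\qquad
s(P,b)=\theta(Pb-1)\,\frac{C_F}{\pi}\int_{1/b}^{P}\frac{d\mu}{\mu}\,\alpha_s(\mu)\ln\frac P\mu .\label{sud}
\end{equation}
We make two simplifications relative to Ref.~\cite{ali}. We keep the leading logarithmic exponent with the one-loop coupling $\alpha_s(\mu)=2\pi/[\beta_0\ln(\mu/\Lambda)]$, and we set the scale of the hard kernel to $M$. We write
\begin{equation}
L=\ln\frac M\Lambda,\qquad \ell=\ln Mb,\qquad \kappa=\frac{2C_F}{\beta_0},\qquad \frac\kappa L=\frac{C_F\alpha_s}{\pi},
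\end{equation}
where $\alpha_s\equiv\alpha_s(M)$ and $C_F=4/3$.

The functions $u$ and $v$ contain the distribution amplitudes and the threshold factor $S_t\propto(y\bar y)^c$ with fixed $c$ \cite{kls}. In the dominant $PP$ term, $u=\phi^P$ and $yv=\phi^AS_t$. For vector mesons, $u$ can also be $\phi_V^s$ or $\phi_V^v\pm\phi_V^a$. We assume only that $u$ and $v$ are real and continuous on $[0,1]$, with $v=O(y^c)$. The case $c=0$ means that the threshold factor is omitted. Summing over the terms, we define
\begin{equation}
N=\sum u(0)\int_0^1\frac{dy}{y}\,v(y)\quad(c>0),\qquad N=\sum u(0)\,v(0)\quad(c=0).
\end{equation}
This is the coefficient of the leading endpoint divergence of collinear factorization. We consider any channel with $N\ne0$ and choose the overall sign so that $N>0$. The strong phase is $\delta=\arg G$. The sign $\simeq$ means that the ratio of the two sides tends to one as $M\to\infty$.

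\medskip\noindent{\bf Result 1.} {\it The conventional amplitude, Eq.~(\ref{X}) at $Q=-iM$, satisfies}
\begin{align}
c>0:&\qquad {\rm Re}\,X\simeq\frac{\pi N}{\sqrt{2\alpha_s}}, &&{\rm Im}\,X\simeq-\pi N,\label{r1}\\
c=0:&\qquad {\rm Re}\,X\simeq\frac{3\pi\varphi_0N}{\sqrt2\,\alpha_s}, &&{\rm Im}\,X\simeq-\frac{\sqrt3\,\pi^2N}{2\sqrt{\alpha_s}},\label{r1b}
\end{align}
{\it where} $\varphi_0=\arctan(1/\sqrt2)$.

\medskip
The proof is in Appendix~\ref{appA}. The integrals are therefore complex. Their phase, shown in Table~\ref{tab}, is of order $\sqrt{\alpha_s}$, and all hadronic input drops out of it.

\begin{table}[h]
\caption{The annihilation phase in the heavy quark limit, for any $PP$, $PV$ or $VV$ amplitude with $N\neq0$.}\label{tab}
\begin{tabular}{|c|c|c|}\hline
 & real Sudakov factor, Eq.~(\ref{X}) & analytic formula, Eq.~(\ref{Xbar})\\ \hline
$c>0$ & $-\sqrt{2\alpha_s}$ & $+\beta_0\alpha_s/8$\\
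$c=0$ & $-(\pi/\varphi_0)\sqrt{\alpha_s/6}$ & $o(\alpha_s)$\\ \hline
\end{tabular}
\end{table}

However, a form factor is analytic in the cut $Q^2$ plane. In the variable $l=\ln(Q^2/\Lambda^2)$, the region of large $|Q^2|$ is a half strip $|{\rm Im}\,l|\le\pi$, and the decay lies on its lower edge.

\medskip\noindent{\bf Result 2.} {\it Let $\widetilde G(l)$ be analytic in this half strip, continuous up to its boundary, real for real $l$, and bounded by a power of $|Q|$. If $\widetilde G$ is bounded on the cut, its imaginary part there is not asymptotic to any nonzero multiple of the conventional ${\rm Im}\,G$. If moreover $\widetilde G\simeq C/\sqrt l$ on the cut with $C>0$, as Eq.~(\ref{r1}) predicts, then}
\begin{equation}
\int_l^\infty dl'\;{\rm Im}\,\widetilde G(l'-i\pi)\simeq+\frac{\pi C}{\sqrt l}.\label{avg}
\end{equation}

\medskip
To prove this we use two Phragm\'en-Lindel\"of theorems \cite{titch}. A function of such growth that is bounded on the edges is bounded in the whole half strip. If it tends to the same limit along both edges, it tends to that limit uniformly. Cauchy's theorem for a rectangle gives
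\begin{equation}
\int_{l_1}^{l_2}dl\;{\rm Im}\,\widetilde G(l-i\pi)={\rm Re}\int_0^\pi d\vartheta\,\big[\widetilde G(l_1-i\vartheta)-\widetilde G(l_2-i\vartheta)\big].\label{cauchy}
\end{equation}
By the first theorem the right side stays bounded as $l_2\to\infty$. Result 1 gives ${\rm Im}\,G\propto-1/l$ for $c>0$ and ${\rm Im}\,G\propto-1/\sqrt l$ for $c=0$, so the left side would diverge. This proves the first statement. The second theorem, applied to $\sqrt l\,\widetilde G$, turns Eq.~(\ref{cauchy}) into Eq.~(\ref{avg}).

The conventional $G$ is itself bounded at large $M$, so it cannot be the timelike value of a form factor. For $c>0$, its own real part requires an imaginary part that is on average smaller and of the opposite sign. This conclusion does not depend on any prescription for the continuation.

Analyticity is lost because the propagators are continued to $Q=-iM$ while the Sudakov factor and the coupling are not. To restore it, we start in the spacelike region, where $M=Q$, and continue at fixed $z=Qb$ and $z'=Qb'$. We remove the Landau pole by using $\bar\alpha(\mu)=2\pi/[\beta_0\ln(2+\mu/\Lambda)]$, which differs from $\alpha_s(\mu)$ by a power correction. The amplitude is then $\bar G=\bar\alpha(Q)\bar X$, with
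\begin{align}
\bar X={}&\int_0^1\!dx\,dy\;u(x)\,y\,v(y)\int_0^\infty\!z\,dz\,z'dz'\;\bar w(x,z)\,\bar w(y,z')\nonumber\\
&\times K_0(\sqrt{xy}\,z)\,K_0(\sqrt y\,z_>)\,I_0(\sqrt y\,z_<),\label{Xbar}\\
\bar w(x,z)={}&e^{-\bar s(x,z)-\bar s(\bar x,z)},\qquad
\bar s(\xi,z)=\theta(\xi z-1)\,\frac{C_F}\pi\int_0^{\ln\xi z}\!d\tau\,\tau\,\bar\alpha(\xi Qe^{-\tau}).\nonumber
\end{align}
The Bessel functions are now real and do not oscillate. All dependence on $Q$ is in the coupling. With a constant coupling $\bar G$ would be real at every mass, so neither the gluon pole nor the quark pole would leave a phase.

\medskip\noindent{\bf Result 3.} {\it $\bar G$ is analytic in the cut $Q^2$ plane and continuous up to the cut. At $Q=-iM$ one has ${\rm Re}\,\bar G\simeq{\rm Re}\,G$, and}
\begin{equation}
\arg\bar G\simeq+\frac{\beta_0\alpha_s}{8}\quad(c>0),\qquad \arg\bar G=o(\alpha_s)\quad(c=0).\label{r3}
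\end{equation}

\medskip
The proof is in Appendix~\ref{appB}. Since $\beta_0\alpha_s/8=\pi/(2l)$, the result agrees with Eq.~(\ref{avg}).

The cancellation has a simple interpretation. Let $W=w(x,b)w(y,b)$. The on-shell propagators give an imaginary part $+(\pi/2)\partial_\ell W$, see Eq.~(\ref{E1}). At leading order $W$ depends on $M$ only through $Mb$, so continuing $M\to-iM$ adds $-(\pi/2)\partial_\ell W$. The added term is the Coulomb phase, $C_F\alpha_s\ell/2$ for each energetic quark. It is formally of higher order. But it is integrated up to $\ell\sim\alpha_s^{-1/2}$, and for $c>0$ it gives
\begin{equation}
2N\int_0^\infty d\ell\;\frac{3C_F\alpha_s\ell}{2}\,\exp\Big(-\frac{3C_F\alpha_s\ell^2}{2\pi}\Big)=+\pi N,
\end{equation}
with no power of $\alpha_s$ left.

The physical mass is not asymptotic, so it is useful to have a case that can be solved at any mass. For $c>0$, take the endpoint term of Eq.~(\ref{E1}), drop the dependence of $W$ and $\ell_*$ on $y$, and give the three energetic quarks the full energy. This defines the leading logarithmic endpoint integral
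\begin{equation}
X_0(L)=2\int_0^Ld\ell\;e^{-3s(M,b)}=2L\,J(\nu),\qquad
J(\nu)=\int_0^1d\eta\;e^{-\nu\chi}=\frac{e^\nu\,\gamma(\nu+1,\nu)}{\nu^{\nu+1}}.
\end{equation}
Here $\eta=1-\ell/L$, $\chi=\eta-1-\ln\eta$, $\nu=3\kappa L$, and $\gamma$ is the lower incomplete gamma function. The conventional timelike value is $X_0(L)-i\pi$. The analytic one is $X_0(L-i\pi/2)$.

\medskip\noindent{\bf Result 4.} {\it For every $M>\Lambda$,}
\begin{equation}
\big|{\rm Im}\,X_0(L-i\pi/2)\big|\le\pi\sqrt{\frac{\pi}{8\nu}},\qquad
{\rm Im}\,\big[\alpha_sX_0\big]_{L\to L-i\pi/2}>0.\label{r4}
\end{equation}

\medskip
For the proof, write $J=\int_0^\infty d\chi\,p\,e^{-\nu\chi}$, where $p=\eta/(1-\eta)$ decreases strictly with $\chi$. Since $\alpha_sX_0=4\pi J/\beta_0$, the second quantity is a positive multiple of $\int d\chi\,p\,e^{-\nu\chi}\sin(3\pi\kappa\chi/2)$. The sine transform of a decreasing integrable function is positive.

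Next, an integration by parts gives
\begin{equation}
\frac{dX_0}{dL}=2\int_0^\infty d\chi\;\frac{\chi\,\eta}{(1-\eta)^3}\,e^{-\nu\chi}.
\end{equation}
The function $(1-\eta)^2\eta^{-2/3}-2\chi$ vanishes at $\eta=1$. Its derivative is $-2(1-\eta)\eta^{-5/3}[(1+2\eta)/3-\eta^{2/3}]\le0$, so it is non-negative on $(0,1]$. Hence $\chi\eta/(1-\eta)^3\le(8\chi)^{-1/2}$ and $|dX_0/dL|\le\sqrt{\pi/(2\,{\rm Re}\,\nu)}$. Integrating from $L$ to $L-i\pi/2$ gives the first inequality.

For $M=5.37$ GeV, $\Lambda=0.25$ GeV and four flavors, $\nu=2.94$. The Sudakov phase alone thus leaves at most 37\% of the conventional $-i\pi$. The convergent series $J=\sum_{k\ge0}\nu^k/[(\nu+1)\cdots(\nu+k+1)]$ gives $X_0(L)\approx3.2$ and $J(\nu-1.51i)\approx0.51+0.08i$. The phase of $\alpha_sX_0$ therefore changes from about $-44^\circ$ to about $+9^\circ$. These numbers refer to $X_0$ only. The dependence on $y$ is important at this mass, and the phase of a physical channel requires a numerical evaluation of Eq.~(\ref{Xbar}), which we have not done.

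\section{SU(3) breaking effect}

We now turn to $B_d\to K^+\pi^-$ and $B_s\to K^-\pi^+$. We keep the factorizable diagrams and neglect terms of order $m_s/m_b$. In the amplitude $A=\lambda_uT+\lambda_tP$, with CKM factors $\lambda_{u,t}$, the tree $T$ and the emission part of $P$ are then real. Therefore
\begin{equation}
|A|^2-|\bar A|^2=4\,{\rm Im}(\lambda_u\lambda_t^*)\;T\;{\rm Im}\,P_A,\qquad P_A\propto f_{B_{(s)}}\,G,
\end{equation}
where $P_A$ is the annihilation penguin. By Results 1 and 3, restoring analyticity multiplies each CP rate difference by
\begin{equation}
\frac{{\rm Im}\,\bar G}{{\rm Im}\,G}\simeq-\frac{\beta_0}{8}\sqrt{\frac{\alpha_s}{2}}\qquad(c>0).
\end{equation}

The ratio $R_3$ of the $B_s$ difference to the $B_d$ difference equals $-1$ in the U-spin limit \cite{hg,lipkin}. As Lipkin emphasized, the two final states are charge conjugates. Their scalar form factors are thus the same function, for any strange quark mass. Since ${\rm Im}(\lambda_u\lambda_t^*)$ has opposite values for $b\to d$ and $b\to s$, we get
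\begin{equation}
R_3=-\frac{f_\pi}{f_K}\,\frac{f_{B_s}}{f_B}\,
\frac{(m_{B_s}^2-m_K^2)F_0^{B_s\to K}}{(m_B^2-m_\pi^2)F_0^{B\to\pi}}\;
\frac{{\rm Im}\,G(-m_{B_s}^2)}{{\rm Im}\,G(-m_B^2)},
\end{equation}
and the same with $\bar G$ in place of $G$. Related factorization estimates, without the factor $f_{B_s}/f_B$, were given in Ref.~\cite{glr}.

For $c>0$ the asymptotic forms are ${\rm Im}\,G\propto L^{-1}$ and ${\rm Im}\,\bar G\propto L^{-3/2}$. With either one, the last ratio is within 1\% of unity. The inputs of Refs.~\cite{ali,lu} are $f_\pi/f_K=131/160$, $f_{B_s}/f_B=0.26/0.21$ and $F_0^{B_s\to K}/F_0^{B\to\pi}=0.28/0.29$. They give $R_3\approx-1.00$, consistent with the full numerical result $-0.96^{+0.11}_{-0.09}$ \cite{lu}. In this approximation the sum rule survives the correction. For the same reason, its agreement with data does not test the annihilation phase.

\section{Summary}

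We have obtained the phase of the factorizable penguin annihilation amplitude of the pQCD approach in closed form in the heavy quark limit. With a real Sudakov factor it is of order $\sqrt{\alpha_s}$, and it violates analyticity. The analytic formula (\ref{Xbar}) has the same leading modulus, but this term is absent from its phase, with or without the threshold factor. In this limit $k_T$ factorization therefore agrees with the nearly real amplitude of Ref.~\cite{alrs}.

These results concern the factorization formula with the leading logarithmic Sudakov exponent. The remainder $\beta_0\alpha_s/8$ assumes a fixed threshold exponent and is not the complete $O(\alpha_s)$ phase of QCD. Nonfactorizable annihilation, charm loops and intrinsic transverse momenta are separate sources of phases, which we have not treated. We give no new tables of branching ratios or asymmetries. Result 4 indicates that the correction is large at the physical mass, so the pQCD predictions for direct CP violation in $B$ and $B_s$ decays should be recalculated with Eq.~(\ref{Xbar}).

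\appendix

\section{Proof of Result 1}\label{appA}

Below, $L$ is large, $C$ and $a$ are positive constants independent of $L$, $x$ and $y$, and $\sigma_+=\max(\sigma,0)$. We write $D=\partial/\partial\ell$.

{\it The Sudakov factor.} Let $f$ be $w(x,b)$ or $W=w(x,b)w(y,b)$, extended by zero to $\ell\ge L$. It equals one for $\ell\le0$, is non-increasing, and has a continuous first derivative. We claim that
\begin{equation}
|D^kf|\le C\,L^{-k/2}\,e^{-a\ell^2/L},\qquad k=0,1,2,\quad\ell\ge0.\label{env}
\end{equation}
From Eq.~(\ref{sud}), $Ds(\xi M,b)=\kappa(\ell+\ln\xi)_+/(L-\ell)$. One of $x,\bar x$ is at least $1/2$, so $f\le e^{-s(M/2,b)}$.

For $\ell\le L/2$ we have $Ds\le2\kappa\ell/L$, $D^2s\le4\kappa/L$ and $s(M/2,b)\ge\kappa(\ell-\ln2)_+^2/(2L)$. These imply Eq.~(\ref{env}).

For $L/2<\ell<L$, put $L'=L-\ln2$ and $\eta=(L-\ell)/L'\le2/3$. Then $|D^kf|\le C\eta^{-2}(\eta e^{1-\eta})^{\kappa L'}$. This is exponentially small in $L$, and Eq.~(\ref{env}) again follows.

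{\it The quark propagator.} Let $H_n=H_n^{(1)}$, $K(r)=(i\pi/2)H_0(r)$, $\rho=\sqrt yMb$, $\rho'=\sqrt yMb'$ and $g=K(\rho_>)J_0(\rho_<)$. Then
\begin{equation}
X=\int\frac{dx}x\frac{dy}y\,u\,v\,E,\qquad E=x\int\rho\,d\rho\,\rho'd\rho'\;K(\sqrt x\rho)\,g\;w(x,b)\,w(y,b').
\end{equation}
Bessel's equation and the Wronskian give $(\rho'\partial_{\rho'})^2g=-\rho'^2g-\rho'\delta(\rho'-\rho)$. Two integrations by parts in $\rho'$ yield $E=E_1+E_2$, where, with $r=\sqrt x\rho$,
\begin{equation}
E_1=-\int r\,dr\,K(r)\,W,\qquad
E_2=-\int\frac{d\rho'}{\rho'}\,D^2w(y,b')\;x\!\int\rho\,d\rho\,K(\sqrt x\rho)\,g\,w(x,b).
\end{equation}
To bound $E_2$, we first replace $w(x,b)$ by a sharp cutoff and show that, uniformly in $\rho'$,
\begin{equation}
\Big|\,x\int_0^R\rho\,d\rho\,K(\sqrt x\rho)\,g\,\Big|\le\frac{C\,x^{3/4}}{\sqrt{1-x}}\,\min(1,R).\label{tau}
\end{equation}
We use $|H_0(r)|,|J_0(r)|,|J_1(r)|\le Cr^{-1/2}$, $|J_0|\le1$ and $r|H_1(r)|\le C(1+\sqrt r)$. Taking absolute values gives $Cx^{3/4}R$, which settles $R\le1$. Otherwise put $q=\sqrt x$ and split the integral at $\rho'$.

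For $R_1=\min(R,\rho')$, Lommel's integral is
\begin{equation}
\int_0^{R_1}\!\rho\,d\rho\,H_0(q\rho)J_0(\rho)=\frac{R_1H_0(qR_1)J_1(R_1)-qR_1H_1(qR_1)J_0(R_1)-2i/\pi}{1-x}.
\end{equation}
The right side is at most $Cq^{-1/2}/(1-x)$ in modulus, and the left side at most $Cq^{-1/2}R_1$. We take the geometric mean and multiply by $x|K(\rho')|\le Cx\rho'^{-1/2}$. This gives the required bound for $\rho<\rho'$.

For $\rho>\rho'$, note that $h(r)=\sqrt r\,e^{-ir}H_0(r)$ has bounded variation on $(0,\infty)$. Since $\rho H_0(q\rho)H_0(\rho)=q^{-1/2}e^{i(1+q)\rho}h(q\rho)h(\rho)$, an integration by parts bounds its integral over any interval by $Cq^{-1/2}$. This proves Eq.~(\ref{tau}).

Now $w(x,b)$ is an average of sharp cutoffs at $R=\sqrt y\,e^{\ell}$ with weight $|Dw|\,d\ell$. Eqs.~(\ref{env}) and (\ref{tau}) then give
\begin{equation}
|E_2|\le\frac{C\,x^{3/4}}{L\sqrt{1-x}}\int_0^\infty d\ell\;e^{-a\ell^2/L}\min(1,\sqrt y\,e^\ell).
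\end{equation}
For $c>0$ the contribution to $X$ is $O(L^{-1/2})$. For $c=0$ it is $O(1)$, because $\int_0^1(dy/y)\min(1,\sqrt y\,e^\ell)=2\ell+2$.

{\it The gluon propagator.} Two integrations by parts give $E_1=1+\int(dr/r)K\,D^2W$. Write $K=(k_0-\ln r)\,\theta(1-r)+j(r)$, with $k_0=\ln2-\gamma_E+i\pi/2$. The remainder $j$ is $O(r^2\ln r)$ at zero and $O(r^{-1/2})$ at infinity. Integrating the first piece, with $\ell_*=-\frac12\ln xy$, we find
\begin{equation}
E_1=W(\ell_*)+k_0\,DW(\ell_*)+\int_0^\infty\frac{dr}r\,j(r)\,D^2W(\ell_*+\ln r).\label{E1}
\end{equation}
We bound the last term by Eq.~(\ref{env}) and integrate over $\ell_*$ first. For $c>0$ the measure at fixed $y$ is $2\,d\ell_*$, and the contribution to $X$ is $O(L^{-1/2})$. For $c=0$ the measure is $4\ell_*d\ell_*$, and the contribution is $O(1)$.

{\it The limit.} Consider a quark with fraction $\xi$ and $\ell+\ln\xi=\sqrt L\,\sigma$, where $\ell=O(\sqrt L)$. Then $s\to\kappa\sigma_+^2/2$ and $\sqrt L\,Ds\to\kappa\sigma_+$. By Eq.~(\ref{env}), dominated convergence applies to the first two terms of Eq.~(\ref{E1}).

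For $c>0$, fix $y$ and put $\ell_*=\sqrt L\,\vartheta$. The quarks $\bar x,y,\bar y$ have $\sigma\to\vartheta$, and the quark $x$ has $\sigma\to-\vartheta$. Thus $W\to e^{-S}$ with $S=3\kappa\vartheta^2/2$, and
\begin{equation}
\frac{{\rm Re}\,X}{\sqrt L}\to2N\!\int_0^\infty\! d\vartheta\,e^{-S}=N\sqrt{\frac{2\pi}{3\kappa}},\qquad
{\rm Im}\,X\to-\pi N\!\int_0^\infty\! d\vartheta\;3\kappa\vartheta\,e^{-S}=-\pi N.
\end{equation}

For $c=0$, put $-\ln x=\sqrt L(\vartheta+\omega)$ and $-\ln y=\sqrt L(\vartheta-\omega)$. The measure is $2L\,d\vartheta\,d\omega$ on $|\omega|<\vartheta$. The four values of $\sigma$ tend to $\vartheta,\vartheta,\pm\omega$, so $S=\kappa\vartheta^2+\kappa\omega^2/2$, and
\begin{align}
\frac{{\rm Re}\,X}L&\to2N\int d\vartheta\,d\omega\;e^{-S}=\frac{2\sqrt2\,\varphi_0}{\kappa}\,N,\\
\frac{{\rm Im}\,X}{\sqrt L}&\to-\pi N\int d\vartheta\,d\omega\;\kappa\,(2\vartheta+|\omega|)\,e^{-S}=-\pi N\sqrt{\frac\pi\kappa}.
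\end{align}
Substituting $L/\kappa=3\pi/(4\alpha_s)$ gives Eqs.~(\ref{r1}) and (\ref{r1b}).

\section{Proof of Result 3}\label{appB}

The product $K_0I_0$ in Eq.~(\ref{Xbar}) is the angular average of $K_0(\sqrt y\,|\vec z-\vec z\,'|)$. Let $\vec\zeta$ and $\vec\zeta'$ be independent transverse vectors, each with the probability density $K_0(|\vec\zeta|)/2\pi$. Then
\begin{equation}
\bar X=\int\frac{dx}x\frac{dy}y\,u\,v\,\big\langle\bar w(x,z)\,\bar w(y,z')\big\rangle,\qquad
\vec z=\frac{\vec\zeta}{\sqrt{xy}},\qquad \vec z\,'=\vec z+\frac{\vec\zeta'}{\sqrt y}.\label{prob}
\end{equation}
The cut plane is ${\rm Re}\,Q>0$. For ${\rm Re}\,\mu\ge0$, the logarithm in $\bar\alpha$ has real part at least $\ln2$ and imaginary part at most $\pi/2$ in modulus. It follows that
\begin{equation}
{\rm Re}\,\bar\alpha(\mu)\ge\frac a{\ln(2+|\mu|/\Lambda)},\qquad
|\mu\,\bar\alpha'(\mu)|\le\frac C{\ln^2(2+|\mu|/\Lambda)}.
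\end{equation}
The first bound gives $|\bar w|\le1$ and Gaussian decay in $\ln z$, uniformly for bounded $Q$. Hence $\bar G$ is analytic for ${\rm Re}\,Q>0$ and continuous up to the imaginary axis.

Now let $L=\ln(|Q|/\Lambda)$ be large and $\ell=(\ln z)_+$. The scales in $\bar s$ obey $|Q|/z\le|\mu|\le|Q|$. The second bound gives $|Q\partial_Q\bar s|\le C\ell^2/L^2$ for $\ell\le L/2$. For $\ell>L/2$ it gives $|Q\partial_Q\bar s|\le C\ell^2$, and there the Gaussian factor absorbs any power of $L$. Therefore
\begin{equation}
|\bar w|+L\,|Q\partial_Q\bar w|\le C\,e^{-a\ell^2/L}.
\end{equation}

We rescale $x$ and $y$ as in Appendix~\ref{appA}, so that $\ln z=\sqrt L\,\vartheta+\ln\zeta$. The product of Sudakov factors in Eq.~(\ref{prob}) and its derivative $LQ\partial_Q$ are then dominated by the integrable function $C\exp[-a(\vartheta-|\ln\zeta|)_+^2]$.

At fixed rescaled variables $x\to0$, so $z'/z\to1$. Along any sequence with $|Q|\to\infty$ and $|\arg Q|\le\pi/2$, we have $\bar s\to\kappa\sigma_+^2/2$ and $LQ\partial_Q\bar s\to-\kappa\sigma_+^2/2$. Put $n=1$ for $c>0$ and $n=2$ for $c=0$. Dominated convergence gives, uniformly in $\arg Q$,
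\begin{equation}
L^{-n/2}\bar X\to2N\int e^{-S},\qquad L^{1-n/2}\,Q\partial_Q\bar X\to2N\int S\,e^{-S},
\end{equation}
with the same $S$ and domains as in Appendix~\ref{appA}. The first limit shows that ${\rm Re}\,\bar G\simeq{\rm Re}\,G$, and that $\bar G$ has no zeros at large $|Q|$.

The function $S$ is homogeneous of degree two on a cone of dimension $n$, so $\int Se^{-S}=(n/2)\int e^{-S}$. Including the factor $\bar\alpha(Q)$, we obtain
\begin{equation}
Q\,\partial_Q\ln\bar G=\frac{n/2-1+o(1)}{L}.
\end{equation}
We integrate along the arc from $Q=M$, where $\bar G>0$, to $Q=-iM$. This gives $\arg\bar G=(2-n)\pi/(4L)+o(1/L)$, which is Eq.~(\ref{r3}).

\end{document}
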